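# Measurement of the $HZ\gamma$ Coupling in Neutral-Current Fusion at a Multi-TeV Linear $e^+e^-$ Collider

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how precisely the $HZ\gamma$ coupling can be measured through the interference of $\gamma Z$ and $ZZ$ fusion in $e^+e^-\to e^+e^-H$ with polarised beams. We construct a weighted azimuthal moment of the two scattered leptons whose mean and variance are controlled analytically at Born level. Contact interactions and changes of the Standard Model-like $HZZ$ vertex cannot fake a signal in it. The information it collects per unit luminosity grows as $\ln^3 s$, whereas that of any Higgs-strahlung analysis is bounded and that of the decay $H\to Z\gamma$ grows as $\ln s$.

With polarisations of 80% and 60% and an ideal detector, the statistical error on the coupling is 2.6% for 5 ab$^{-1}$ at 3 TeV and 1.2% for 10 ab$^{-1}$ at 10 TeV. It becomes 3.0% and 1.4% if the $HZZ$ dipole coupling is also left free. At 10 TeV this improves on the best lepton-collider projections from the decay, about 4%, provided that 12% or more of the statistical power survives event selection. No detector simulation was performed.

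## 1 Introduction

The $HZ\gamma$ vertex arises only through loops in the Standard Model (SM) and is therefore sensitive to new electroweak particles. We write $\kappa$ for its strength relative to the SM value.

Dubinin, Schreiber and Vologdin [1] studied the decay $H\to Z\gamma$ at a 500 GeV linear collider. For $M_H=120$ GeV, 1 ab$^{-1}$ and polarised beams they obtained $\delta\kappa=15\%$, limited by the small branching fraction and the irreducible $Z\gamma$ continuum. Present projections based on the decay are 6.8% at the HL-LHC [2], 6.2% at CLIC [3], 5–7% at a 10 TeV muon collider [4], and about 4% at FCC-ee or CEPC [5]. FCC-hh is expected to reach 0.7% [5].

The coupling can also be measured in production. Higgs-strahlung has been analysed with optimal observables for an ideal detector [6], and its angular distributions have been studied in full simulation [7]. Other proposals use $e\gamma\to eH$ [8], $e^+e^-\to H\gamma$ [9] and multiboson final states [10].

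Here we use the reaction

$$e^-e^+\to e^-e^+H \tag{1}$$

with both leptons detected. The closest earlier work is by Dutta, Hagiwara and Matsumoto [11], who applied optimal observables numerically to this reaction, including the $HZ\gamma$ vertex, at energies up to 1 TeV. The azimuthal correlation of the tagging particles is a standard probe of $HVV$ vertices [12], also at lepton colliders [7,13,14]. The use of beam polarisation to separate photon from $Z$ exchange is known from [6,8], and event weighting from [15].

We add three things:

- an explicit weight that removes all non-dipole couplings identically;
- a bound on its variance that keeps the exact three-body kinematics;
- the resulting energy dependence, which makes reaction (1) more sensitive than the decay and Higgs-strahlung at high enough energy.

Section 2 derives the event distributions. Section 3 constructs the measurement and compares it with earlier projections. Section 4 contains the conclusions.

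## 2 Event distributions

We parametrise CP-conserving deviations from the SM by

$$\Delta\mathcal L=\frac Hv\Big[\zeta_{Z\gamma}Z_{\mu\nu}A^{\mu\nu}+\tfrac12\zeta_{ZZ}Z_{\mu\nu}Z^{\mu\nu}+\tfrac12\zeta_{\gamma\gamma}A_{\mu\nu}A^{\mu\nu}\Big].$$

The inputs are $M_H=125$ GeV, $M_Z=91.19$ GeV, $v=246.2$ GeV and $\sin^2\theta_W=0.231$. A coupling $\zeta$ of the first type gives

$$\Gamma(H\to Z\gamma)=\frac{\zeta^2M_H^3}{8\pi v^2}\Big(1-\frac{M_Z^2}{M_H^2}\Big)^3 .$$

The SM width of 6.3 keV [16] corresponds to $|\zeta_{\rm SM}|=6.93\cdot10^{-3}$, and $\kappa-1=\zeta_{Z\gamma}/\zeta_{\rm SM}$.

The $Z$ couples to a lepton line of chirality $h$ with strength $g_Zg_h$, where $g_Z=2M_Z/v$, $g_L=-0.269$ and $g_R=0.231$. The ratio of the photon coupling to the $Z$ coupling is $\xi_h=-\sin\theta_W\cos\theta_W/g_h$, so that

$$\xi_L=1.567,\qquad \xi_R=-1.825 .$$

The sign change between the two chiralities is the basis of the measurement.

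Lepton masses are neglected. So is the annihilation diagram, whose relative amplitude is of order $(Q_1^2+M_Z^2)(Q_2^2+M_Z^2)/(s\,m_{ee}^2)$, with $Q_i$ defined below. This is a few per cent at the hardest point of Table 2 and much less over most of the selected region. The amplitudes and phase space of the fusion diagrams are treated exactly.

**Kinematics.** We write vectors as $(p^+,p^-,\mathbf p_T)$, with $p\cdot k=\frac12(p^+k^-+p^-k^+)-\mathbf p_T\cdot\mathbf k_T$. The beams are $p_1=(\sqrt s,0,\mathbf 0)$ and $p_2=(0,\sqrt s,\mathbf 0)$. The scattered leptons are

$$p_3=\big(z_1\sqrt s,\ Q_1^2/\sqrt s,\ \sqrt{z_1}\,Q_1\mathbf n_1\big),\qquad p_4=\big(Q_2^2/\sqrt s,\ z_2\sqrt s,\ \sqrt{z_2}\,Q_2\mathbf n_2\big).$$

The momentum transfers $q_1=p_1-p_3$ and $q_2=p_2-p_4$ obey $q_i^2=-Q_i^2$. Let $\phi$ be the angle from the unit vector $\mathbf n_1$ to $\mathbf n_2$, and define

$$z_{1,2}=\rho\,e^{\pm\eta},\quad x_i=1-z_i,\quad \varepsilon=\frac{Q_1Q_2}{s},\quad r=\frac{Q_1Q_2}{M_Z^2},\quad t_i=\frac{Q_i^2}{Q_i^2+M_Z^2},\quad \ell_i=\ln\frac{Q_i^2}{M_Z^2}.$$

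**Amplitudes.** For lepton currents $J_1,J_2$ with chiralities $h_1,h_2$, the fusion diagrams give

$$\mathcal M=\frac{2M_Z^2g_Z^2g_{h_1}g_{h_2}}{v\,(Q_1^2+M_Z^2)(Q_2^2+M_Z^2)}\Big[a\,J_1\!\cdot\! J_2-\frac{b}{M_Z^2}\,\mathcal D\Big], \tag{2}$$

where

$$\mathcal D=(q_1\!\cdot\! q_2)(J_1\!\cdot\! J_2)-(J_1\!\cdot\! q_2)(J_2\!\cdot\! q_1),\qquad b=\zeta_{ZZ}+\zeta_{Z\gamma}\Big(\frac{\xi_{h_1}}{t_1}+\frac{\xi_{h_2}}{t_2}\Big)+\zeta_{\gamma\gamma}\frac{\xi_{h_1}\xi_{h_2}}{t_1t_2}.$$

In the SM at tree level $a=1$ and $b=0$. We let $a=a_{h_1h_2}(Q_1^2,Q_2^2)$ be any real function that obeys the CP relation $a_{h_1h_2}(Q_1^2,Q_2^2)=a_{h_2h_1}(Q_2^2,Q_1^2)$. This covers a rescaled $HZZ$ vertex, its form factors, shifted $Zee$ couplings and $HZee$ contact interactions.

A massless current is a null vector, orthogonal to both lepton momenta, with $J\cdot J^*=-2Q^2$. Up to phases this fixes

$$J_1=\big(2\sqrt{z_1s},\,0,\,Q_1(\mathbf n_1-i\sigma_1\mathbf m_1)\big),\qquad J_2=\big(0,\,2\sqrt{z_2s},\,Q_2(\mathbf n_2-i\sigma_2\mathbf m_2)\big),$$

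where $\sigma_i=\pm1$ and $\mathbf m_i$ is $\mathbf n_i$ rotated by $90^\circ$.

Equal chiralities, for example $e^-_Le^+_R$, have $\sigma_1=\sigma_2=\sigma$. Then

$$J_1\!\cdot\! J_2=2s\rho,\qquad q_1\!\cdot\! q_2=\tfrac s2\,(x_1x_2+\varepsilon^2-2\rho\varepsilon\cos\phi),$$

$$J_1\!\cdot\! q_2=s\big(\sqrt{z_1}\,x_2+\sqrt{z_2}\,\varepsilon e^{-i\sigma\phi}\big),\qquad J_2\!\cdot\! q_1=s\big(\sqrt{z_2}\,x_1+\sqrt{z_1}\,\varepsilon e^{i\sigma\phi}\big).$$

Using $z_1x_2=z_1-\rho^2$ and $z_2x_1=z_2-\rho^2$, we find

$$\mathcal D=-2s\rho\,Q_1Q_2\,(\cosh\eta\cos\phi+i\sigma\sinh\eta\sin\phi).$$

For unequal chiralities we need only $|J_1\cdot J_2|^2=4s^2|\rho-\varepsilon e^{i\phi}|^2$. The two moduli agree with the Fierz results $16(p_1\cdot p_4)(p_2\cdot p_3)$ and $16(p_1\cdot p_2)(p_3\cdot p_4)$.

**Phase space.** Each lepton contributes $d^3p/2E=\frac14dz\,dQ^2d\phi_i$. Imposing $(q_1+q_2)^2=M_H^2$ gives

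$$d\Phi_3=\frac{dQ_1^2dQ_2^2\,dz_1dz_2}{128\pi^3s}\,\frac{d\phi}{2\pi}\,\delta(x_1x_2-2\rho\varepsilon\cos\phi-\mu),\qquad \mu=\frac{M_H^2+Q_1^2+Q_2^2}{s}-\varepsilon^2 .$$

With $\nu=1-\mu$, the constraint reads $\rho^2-2\rho(\cosh\eta+\varepsilon\cos\phi)+\nu=0$. Its larger root has negative Higgs energy, so

$$\rho=\sqrt\nu\,e^{-\tau},\qquad \cosh\tau=\frac{\cosh\eta+\varepsilon\cos\phi}{\sqrt\nu}. \tag{3}$$

All values of $\eta$ and $\phi$ are allowed, because $(1-\varepsilon)^2-\nu=[M_H^2+(Q_1-Q_2)^2]/s>0$.

Since $dz_1dz_2=2\rho\,d\rho\,d\eta$, integration over $\rho$ turns $\rho^2dz_1dz_2\,\delta(\cdots)$ into $F\,d\eta$, with

$$F=\frac{\nu\,e^{-3\tau}}{\sinh\tau}.$$

The cross-section for equal chiralities is therefore

$$d\sigma_{hh}=Kg_h^4\,\frac{t_1^2t_2^2}{r^2}\,F\,\big|a+b\,r(\cosh\eta\cos\phi+i\sigma\sinh\eta\sin\phi)\big|^2\,d\ell_1d\ell_2\,d\eta\,\frac{d\phi}{2\pi}, \tag{4}$$

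with $K=g_Z^4/(16\pi^3v^2)=3.90\cdot10^3$ fb. The SM cross-section for unequal chiralities follows by replacing $g_h^4$ with $g_L^2g_R^2$ and the squared modulus with $|1-\varepsilon e^{i\phi}/\rho|^2$.

## 3 $HZ\gamma$ coupling measurements at 3 and 10 TeV

### 3.1 Event selection using kinematic cuts

We require

$$50\ {\rm GeV}\le Q_{1,2}\le1\ {\rm TeV},\qquad e^{2|\eta|}\le4-\tfrac{16}{3}\mu . \tag{5}$$

The scattering angles satisfy $\tan(\theta_i/2)=Q_i/\sqrt{z_is}$. They exceed 33 mrad at 3 TeV and 10 mrad at 10 TeV. The second cut does not depend on $\phi$, and at $\cos\phi=0$ it is equivalent to $z_{1,2}\ge1/4$.

For $\sqrt s\ge3$ TeV we have $Q_i\le\sqrt s/3$ and $\cosh\eta\le5/4$. It follows that

$$\varepsilon\le\tfrac19,\qquad \nu=\Big(1-\frac{Q_1^2}{s}\Big)\Big(1-\frac{Q_2^2}{s}\Big)-\frac{M_H^2}{s}\ge0.788,\qquad \rho\ge0.32, \tag{6}$$

where the last bound comes from (3).

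Let $F_0$ be the value of $F$ at $\cos\phi=0$. There we can put $x_{1,2}=\sqrt\mu\,e^{\mp y}$, which gives $F_0\,d\eta=\rho^2dy$ and $\rho\cosh\eta=1-\sqrt\mu\cosh y$. The cut (5) becomes $\sqrt\mu\,e^{|y|}\le3/4$. Hence

$$G(\mu)\equiv\int F_0\cosh^2\!\eta\;d\eta=\Big(1+\frac\mu2\Big)\ln\frac{9}{16\mu}-\frac{87}{64}+\frac{8\mu}{3}-\frac{4\mu^2}{9}. \tag{7}$$

### 3.2 Event weighting by means of the lepton azimuth

Each selected event receives the weight

$$w=\frac{r}{\Omega}\,\frac{t_1+t_2}{t_1t_2}\,\frac{F_0}{F}\,\cosh\eta\cos\phi,\qquad \Omega=(1+2.5\,\varepsilon)\cosh12\varepsilon . \tag{8}$$

The factor $F_0/F$ cancels the $\phi$ dependence of phase space, which would otherwise imitate a dipole coupling. The factor $\Omega$ is close to one and is chosen to simplify the variance bound.

**Mean.** Define $m_{h_1h_2}=\int w\,d\sigma_{h_1h_2}$. In (4), the terms in $a^2$ and $b^2$ are unchanged by $\phi\to\phi+\pi$, apart from the factor $F$. The product $wF$ changes sign, so these terms integrate to zero. The interference term leaves

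$$m_{hh}=Kg_h^4\int d\ell_1d\ell_2\;t_1t_2(t_1+t_2)\,\frac{G}{\Omega}\;a_{hh}\,b_{hh}. \tag{9}$$

If $b=0$, this vanishes for every function $a$. To first order in the deviations from the SM, $\zeta_{Z\gamma}$ contributes $Kg_h^4\xi_h\zeta_{Z\gamma}\,\mathcal J$, where

$$\mathcal J=\int d\ell_1d\ell_2\,(t_1+t_2)^2\,\frac{G(\mu)}{\Omega}. \tag{10}$$

The weight and the cuts are symmetric under exchange of the two leptons. CP invariance therefore gives $m_{LR}=m_{RL}\equiv m_0$.

**Variance.** We need the azimuthal average of $\cos^2\!\phi\,F_0/F$. At fixed $Q_i$, $1/F$ is proportional to $u(x)=e^{3\tau}\sinh\tau$, where $x=\cosh\tau$. With $c=\coth\tau$, differentiation with respect to $x$ gives

$$\frac{u''}{u}=(10+3c-c^2)(c^2-1)=100-\big(c^2-\tfrac32c-8\big)^2-\big(\tfrac{11}4c^2-21c+46\big).$$

The last quadratic has negative discriminant, so $u''\le100\,u$.

The function $E(d)=u(x+d)+u(x-d)$ then satisfies $E''\le100E$ and $E'(0)=0$. Consequently

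$$E(d)=E(0)\cosh10d+\int_0^d\frac{\sinh10(d-d')}{10}\,(E''-100E)(d')\,dd'\le E(0)\cosh10d .$$

We pair $\phi$ with $\phi+\pi$, taking $x=\cosh\eta/\sqrt\nu$ and $d=\varepsilon|\cos\phi|/\sqrt\nu$. By (6), $10d\le12\varepsilon$, and so

$$\int\frac{d\phi}{2\pi}\,\cos^2\!\phi\;\frac{F_0}{F}\le\frac12\cosh12\varepsilon .$$

In the SM this gives

$$\int w^2d\sigma_{hh}\le\frac{Kg_h^4}{2}\int d\ell_1d\ell_2\,(t_1+t_2)^2\,\frac{G\cosh12\varepsilon}{\Omega^2}. \tag{11}$$

For unequal chiralities, $g_h^4$ becomes $g_L^2g_R^2$. The integrand also gains a factor of at most $(1+\varepsilon/\rho)^2\le1+7.4\,\varepsilon$, again by (6).

### 3.3 Combination of polarised samples

We take the polarisation degrees of [1] and form three samples:

- sample A has $(P_{e^-},P_{e^+})=(-0.8,+0.6)$;
- sample B has both signs reversed;
- sample C consists of equal parts of the two like-sign settings.

Let $X_k$ be the sum of weights in sample $k$ divided by its luminosity. Then

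$$\begin{aligned}\langle X_A\rangle&=0.72\,m_{LL}+0.02\,m_{RR}+0.26\,m_0,\\ \langle X_B\rangle&=0.02\,m_{LL}+0.72\,m_{RR}+0.26\,m_0,\\ \langle X_C\rangle&=0.13\,m_{LL}+0.13\,m_{RR}+0.74\,m_0 .\end{aligned} \tag{12}$$

We use two combinations $T=\sum_kc_kX_k$, listed in Table 1. In both, $m_0$ cancels.

**Fit I** has $\langle T\rangle=0.70\,(m_{LL}-m_{RR})$. It leaves the functions $a$ free and assumes $\zeta_{ZZ}=0$.

**Fit II** has coefficients chosen so that

$$\langle T\rangle=3.689\cdot10^{-3}\,\big(m_{LL}/g_L^4-m_{RR}/g_R^4\big).$$

By (9), $\zeta_{ZZ}$ now also drops out at first order. Moreover, the SM Born distributions for $LL$ and $RR$ have the same shape, as do those for $LR$ and $RL$. Their contribution to $\langle T\rangle$ therefore vanishes for any detector response that is common to the three samples.

In either fit the $HZ\gamma$ term is $\langle T\rangle=K\mathcal JR\,\zeta_{Z\gamma}$, with

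$$R_{\rm I}=0.70\,(g_L^4\xi_L-g_R^4\xi_R),\qquad R_{\rm II}=3.689\cdot10^{-3}\,(\xi_L-\xi_R).$$

Let sample $k$ receive a share $\lambda_k$ of the total luminosity $\mathcal L$. Poisson statistics gives

$${\rm Var}\,T=\sum_k\frac{c_k^2}{\lambda_k\mathcal L}\int w^2d\sigma_k .$$

Replacing $(m_{LL},m_{RR},m_0)$ in (12) by $(g_L^4,g_R^4,g_L^2g_R^2)$ defines

$$(n_A,n_B,n_C)=(4.831,\ 3.159,\ 3.908)\cdot10^{-3}.$$

Put $V=\sum_kc_k^2n_k/\lambda_k$, and let $q$ be the fraction of $V$ that comes from the $g_L^2g_R^2$ terms. In both fits $7.4\,q<2.5$, so $(1+7.4\,q\,\varepsilon)\cosh12\varepsilon\le\Omega$. Equation (11) then yields

$${\rm Var}\,T\le\frac{KV\mathcal J}{2\mathcal L}.$$

Suppose the Higgs selection has efficiency $\epsilon_{\rm sel}$, including the branching fraction, and leaves a background $\beta$ times the signal whose mean can be subtracted. If both are uniform, the variance of the estimate is multiplied by $1/f$, where $f=\epsilon_{\rm sel}/(1+\beta)$. If they vary, one divides $w$ by the efficiency, and the bound holds with the smallest local value of $f$.

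We arrive at the main result, the statistical error at the SM point:

$$\boxed{\ \delta\kappa\le\frac{1}{\sqrt{f\,\mathcal L\,\sigma_0\,\mathcal J}},\qquad \sigma_0=\frac{2K\zeta_{\rm SM}^2R^2}{V}\ } \tag{13}$$

| Fit | $(c_A,c_B,c_C)$ | $(\lambda_A,\lambda_B,\lambda_C)$ | $R$ | $V$ | $q$ | $\sigma_0$ (fb) |
|---|---|---|---|---|---|---|
| I | $(1,-1,0)$ | $(0.50,0.50,0)$ | 0.00938 | 0.01598 | 0.25 | $2.06\cdot10^{-3}$ |
| II | $(0.973,-1.884,0.320)$ | $(0.35,0.55,0.10)$ | 0.01251 | 0.03746 | 0.32 | $1.56\cdot10^{-3}$ |

Table 1: Coefficients, luminosity shares and resulting constants for the two fits.

It remains to evaluate the smooth integral (10). We use the four-point Gauss–Legendre rule in each $\ell_i$. The nodes are at $Q=(61.6,\,134.4,\,372.1,\,812.2)$ GeV, where $t=(0.313,\,0.685,\,0.943,\,0.988)$. The weights are $W=(1.042,\,1.954,\,1.954,\,1.042)$. Then

$$\mathcal J=\sum_{i\le j}\omega_{ij}\,(G/\Omega)_{ij},\qquad \omega_{ij}=(2-\delta_{ij})W_iW_j(t_i+t_j)^2 .$$

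All terms are listed in Table 2. As a check, $\sum\omega_{ij}=86.36$, and the exact value of $\int d\ell_1d\ell_2\,(t_1+t_2)^2$ is also $86.36$.

| $ij$ | $\omega_{ij}$ | $G/\Omega$ at 3 TeV | $G/\Omega$ at 10 TeV |
|---|---|---|---|
| 11 | 0.426 | 4.035 | 6.435 |
| 12 | 4.053 | 3.560 | 5.956 |
| 13 | 6.427 | 2.171 | 4.523 |
| 14 | 3.674 | 0.910 | 3.087 |
| 22 | 7.157 | 3.236 | 5.633 |
| 23 | 20.232 | 2.073 | 4.434 |
| 24 | 11.386 | 0.873 | 3.062 |
| 33 | 13.586 | 1.544 | 3.902 |
| 34 | 15.181 | 0.680 | 2.893 |
| 44 | 4.236 | 0.288 | 2.398 |
| $\mathcal J$ | | **141** | **339** |

Table 2: Evaluation of the integral (10).

Inserting these values in (13) gives Table 3.

| $\sqrt s$, $\mathcal L$ | Fit I, $f=1$ | Fit II, $f=1$ | Fit I, $f=0.25$ | Fit II, $f=0.25$ |
|---|---|---|---|---|
| 3 TeV, 5 ab$^{-1}$ | 2.6% | 3.0% | 5.2% | 6.0% |
| 10 TeV, 10 ab$^{-1}$ | 1.2% | 1.4% | 2.4% | 2.7% |

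Table 3: Statistical precision $\delta\kappa$ on the $HZ\gamma$ coupling.

The $H\gamma\gamma$ coupling is taken from external data. By (9) and Table 2, a shift $\zeta_{\gamma\gamma}$ imitates $|\zeta_{Z\gamma}|\le0.18\,|\zeta_{\gamma\gamma}|$ in either fit. Its SM strength is $3.8\cdot10^{-3}$ and will be known to 1.8% [2]. The induced error on $\kappa$ is thus below 0.2%.

### 3.4 Discussion of the results

**Energy dependence.** Let the window in (5) be $M_Z\le Q_i\le\sqrt s/3$, for which (6) still holds, and put $\Lambda=\ln(s/M_Z^2)$. Then

$$G=\Lambda-\max(\ell_1,\ell_2)+O(1),\qquad t_i=1-O(e^{-\ell_i}),\qquad \Omega=1+O\big(e^{(\ell_1+\ell_2)/2-\Lambda}\big).$$

Integration gives

$$\mathcal J=\tfrac43\Lambda^3+O(\Lambda^2). \tag{14}$$

This growth requires the upper cut to rise with the energy. With a fixed upper cut, $\mathcal J$ grows as $\Lambda$.

For comparison, consider any process with amplitude $\mathcal M_0+(\kappa-1)\mathcal M_1$. Its Fisher information obeys

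$$I=\mathcal L\int\frac{d\Phi}{2s}\,\frac{(2\,{\rm Re}\,\mathcal M_0^*\mathcal M_1)^2}{|\mathcal M_0|^2}\le4\mathcal L\,\sigma_1,$$

where $\sigma_1$ is the cross-section computed from $\mathcal M_1$ alone. Backgrounds and unobserved variables can only reduce $I$, and an unbiased estimate has $\delta\kappa\ge I^{-1/2}$.

For Higgs-strahlung, $\sigma_1$ tends to the constant $\alpha\zeta_{\rm SM}^2/6v^2\approx0.4$ fb, and polarisation can at most double it. For the decay, $\sigma_1=\sigma_H\,{\rm BF}(H\to Z\gamma)$, which grows as $\Lambda$. Equations (13) and (14) therefore show that, at equal luminosity and sufficiently high energy, reaction (1) outperforms every possible analysis of either process. This asymptotic statement assumes a point-like coupling. Table 3 does not rely on it.

**Selection efficiency.** We have not derived the value of $f$. An ILD study of reaction (1) with $H\to b\bar b$ at 1 TeV [13] found 70% efficiency for events with both leptons in the tracker. About 240 background events remained, in a sample where $10^5$ signal events were produced. With ${\rm BF}(H\to b\bar b)=0.58$ this suggests $f\approx0.4$.

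Our leptons are more forward than in that study, and beam radiation lowers the collision energy. A loss of 0.6 in $\ln s$ would reduce $\mathcal J$ by roughly $0.6\times86$, which is 37% at 3 TeV and 15% at 10 TeV. We take $f=0.25$ as a working assumption for these effects together.

**Comparison with the decay.** At 10 TeV, fit II is better than the 4% expected from FCC-ee or CEPC whenever $f\ge0.12$. For $f=0.25$ the two fits improve by a factor of two to three on the 5–7% expected from a muon collider of the same energy and luminosity. Using the polarisation of sample A throughout would improve the decay measurement by $\sqrt{2.88}$ [1], to 3–4%. This is still weaker than Table 3.

At 3 TeV, fit I is better than the CLIC value of 6.2% whenever $f\ge0.18$. Its run plan enhances $WW$ fusion by the same factor, 1.48, as the CLIC baseline. The two measurements can therefore be made together, and for $f=0.25$ they combine to 4.0%.

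**Comparison with Higgs-strahlung.** The ideal-detector analysis of [6] gives $\delta\,{\rm Re}\,b_\gamma=3.6\cdot10^{-4}$ for 300 fb$^{-1}$ at 500 GeV, with both beams polarised and the other couplings free. Here $\zeta_{Z\gamma}\simeq2b_\gamma$; a second operator in that basis can shift the resulting error by about 20%. Scaling with luminosity gives about 2.5% for 5 ab$^{-1}$ and 1.8% for 10 ab$^{-1}$.

On the same ideal footing, fit II is somewhat weaker at 3 TeV and stronger at 10 TeV. It needs neither quark-charge tagging nor $\tau$ polarimetry.

We make no numerical comparison with [10] or with global effective-theory fits. They use gauge relations between different vertices that are not assumed here.

**Limitations.** The errors quoted are statistical and of leading order. SM loops, including the SM $HZ\gamma$ vertex itself, shift $\langle T\rangle$ and must be subtracted. The one-loop corrections to reaction (1) are known [17], but we have not assessed the remaining theory error.

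Identifying $\zeta_{Z\gamma}$ with the shift of the decay amplitude assumes that it is constant up to $Q=1$ TeV. Otherwise (9) measures a weighted average of the form factor.

Positron polarisation is not part of the CLIC baseline, and a 10 TeV linear collider is so far only the subject of a design initiative [18].

## 4 Conclusions

We have shown that the azimuthal correlation of the leptons in $e^+e^-\to e^+e^-H$, compared between beam polarisations, measures the $HZ\gamma$ coupling linearly and without using the rare decay. The weight (8) removes contact interactions and SM-like form factors at Born level. A third polarisation sample also removes the $HZZ$ dipole coupling at first order. The precision obeys the explicit bound (13), and the information per unit luminosity can grow as $\ln^3s$.

For an ideal detector the precision is 2.6–3.0% at 3 TeV and 1.2–1.4% at 10 TeV. If a quarter of the statistical power is retained, the 10 TeV result is 2.4–2.7%. This compares with 15% in [1] and about 4% in the best current lepton-collider projections from the decay. It does not reach the 0.7% expected at FCC-hh, and the assumed efficiency remains to be confirmed by detector simulation.
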